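\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\FA}{\mathrm A}
\newcommand{\FB}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}

\begin{document}
\title{The Ideal Theory of Quantum Segal Algebras}
\author{Claude}
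\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the closed ideals of Werner's convolution algebra $L^1\oplus\cT^1$, and of every quantum Segal algebra, in terms of the closed ideals of $L^1$. In particular, the ideal theorem for Segal algebras holds for all quantum Segal algebras, which answers a question of Berge, Berge and Fulsche. No grading is assumed, and the phase space may be a general locally compact abelian one. The ideal theorem even characterizes quantum Segal algebras among the dense Banach subalgebras that are $L^1$ modules. Over $\R^{2n}$ the closed ideals are parametrized by arbitrary pairs of closed ideals of $L^1(\R^{2n})$. In general they are described on a double cover of the phase space, which need not be trivial. We also determine the closed ideals with a bounded approximate identity. Here the answer differs from the classical one and depends on the symplectic form.
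\end{abstract}

\section{Introduction}

The states of a particle in $\R^n$ are modelled classically by integrable functions on the phase space $\R^{2n}$, and quantum mechanically by trace class operators on $\cH=L^2(\R^n)$. Translations of the phase space act on both kinds of objects. Werner's \emph{quantum harmonic analysis} \cite{Werner} uses this common symmetry to convolve functions and operators with one another.

In more detail, let
\[
W_{(x,\xi)}\phi(y)=e^{i\xi y-ix\xi/2}\phi(y-x),\qquad P\phi(y)=\phi(-y)
\]
be the Weyl operators and the parity operator. They satisfy $W_zW_{z'}=e^{-i\sigma(z,z')/2}W_{z+z'}$, where $\sigma$ is the standard symplectic form. With the shifts $\alpha_z(A)=W_zAW_z^*$ and the measure $(2\pi)^{-n}\dd z$, one sets
\[
f*A=\frac1{(2\pi)^n}\int f(z)\alpha_z(A)\dd z,\qquad A*B(z)=\tr\big(A\,\alpha_z(PBP)\big)
\]
for $f\in L^1$ and $A,B$ in the trace class $\cT^1$. The product
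\begin{equation}\label{eq:product}
(f,A)*(g,B)=(f*g+A*B,\ f*B+g*A)
\end{equation}
makes $\cA=L^1\oplus\cT^1$ a commutative Banach algebra. Fulsche and Galke \cite{FG} extended the construction to locally compact abelian phase spaces.

Berge, Berge and Fulsche \cite{BBF} studied $\cA$ over $\R^{2n}$ and introduced \emph{quantum Segal algebras}. These are the dense subalgebras of $\cA$ with a Banach algebra norm for which the shifts are isometric and strongly continuous. They identified the Gelfand spectrum of $\cA$ with $\R^{2n}\times\Z_2$. Their other main results concern \emph{graded} objects, that is, direct sums of a space of functions and a space of operators. They parametrized the graded closed ideals of $\cA$, and they found the Gelfand spectrum and the intersection of the graded quantum Segal algebras \cite[Lem.~3.6, Prop.~4.6, Cor.~5.11]{BBF}.

For a classical Segal algebra $S\subset L^1$, Reiter's \emph{ideal theorem} \cite{Reiter} says that $I\mapsto I\cap S$ is a bijection between the closed ideals of $L^1$ and those of $S$. Whether this holds for quantum Segal algebras is left open in \cite[Sec.~4]{BBF}, even in the graded case. Burnham's abstract version \cite{Burnham} does not apply, since a quantum Segal algebra need not be an ideal of $\cA$.

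The first goal of this paper is to settle this question and to classify all closed ideals. We prove the ideal theorem for every quantum Segal algebra $QS$ over every phase space in the sense of \cite{FG} (Theorem~\ref{thm:ideal}), together with a converse (Theorem~\ref{thm:converse}). Over $\R^{2n}$ the resulting classification is explicit. Let $\Phi$ be the projection onto the Gaussian $\pi^{-n/4}e^{-|y|^2/2}$, and let $\varphi(z)=2^ne^{-|z|^2}$. Then the closed ideals of $QS$ are exactly the sets
\begin{equation}\label{eq:pairs}
\big\{(f,A)\in QS:\ \varphi*f+\Phi*A\in N_+,\quad \varphi*f-\Phi*A\in N_-\big\},
\end{equation}
where $N_+$ and $N_-$ are arbitrary closed ideals of $L^1(\R^{2n})$, and different pairs give different ideals. For $QS=\cA$, the graded ideals of \cite{BBF} are those with $N_+=N_-$. Over a general phase space, the Gelfand spectrum is a double cover that may be nontrivial, and the pairs are replaced by families of local ideals on this cover (Theorem~\ref{thm:classification}). We also remove the grading hypothesis from the results on the Gelfand spectrum and on the intersection of quantum Segal algebras.

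By \eqref{eq:pairs}, the lattice of closed ideals of $\cA$ is that of the group algebra $L^1(\R^{2n}\times\Z_2)$. Our second goal is to show that the ideals themselves behave differently. We determine all closed ideals with a bounded approximate identity (Theorem~\ref{thm:bai}). In a group algebra these are the ideals whose hull lies in the coset ring. In $\cA$ there is a further condition: the hulls of $N_+$ and $N_-$ may differ only inside finitely many cosets of subgroups whose Weyl operators commute. For example, when $n=1$, the ideal
\[
\big\{(f,A):\ \widehat f(z)+\tr(AW_z)=0\text{ for all }z\in s\Z\times t\Z\big\}
\]
has a bounded approximate identity if and only if $st/\pi$ is rational.

Several earlier results are close to ours. Werner's correspondence theorem \cite{Werner} matches the closed shift-invariant subspaces of $L^1$ with those of $\cT^1$. Fulsche and Rodriguez Rodriguez \cite{FR} used it to show that spectral synthesis for operators is equivalent to classical synthesis. On $\R^{2n}$, the Fourier transforms of trace class operators and of integrable functions are locally the same, an observation that Mishra and Vemuri \cite{MV} attribute to Steger. Our Lemma~\ref{lem:local} is a version of it for general phase spaces. Dewage, Fulsche and \'Olafsson \cite{DFO} computed the Gelfand spectrum of an analogous algebra over the Bergman space of the ball.

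The paper is organized as follows. Section~\ref{sec:prelim} collects the background. Section~\ref{sec:structure} treats the Gelfand theory and the closed ideals of $\cA$, and Section~\ref{sec:qsa} does the same for quantum Segal algebras. Section~\ref{sec:bai} is about bounded approximate identities and ends with examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical Harmonic Analysis}

Let $G$ be a locally compact abelian (lca) group. We write $\FA(G)\cong L^1(\widehat G)$ for its Fourier algebra and $\FB(G)$ for its Fourier--Stieltjes algebra. The \emph{hull} $Z(I)$ of an ideal $I$ in an algebra of functions is the set of its common zeros. The following facts can be found in \cite{Eymard,RS,Rudin}.

\begin{enumerate}[(F1)]
\item\label{F1} The Gelfand spectrum of $\FA(G)$ is $G$. If $K\subset O\subset G$ with $K$ compact and $O$ open, some $u\in\FA(G)$ equals $1$ near $K$ and has compact support in $O$. There is an approximate identity of norm at most $1$ consisting of compactly supported functions.
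\item\label{F2} If $u\in\FA(G)$ and $\psi$ is holomorphic near $u(\xi)$, then $\psi\circ u$ agrees near $\xi$ with an element of $\FA(G)$.
\item\label{F3} An ideal of $\FA(G)$ with empty hull, closed or not, contains all compactly supported elements of $\FA(G)$.
\item\label{F4} For a closed subgroup $L$ one has $\FA(G)|_L=\FA(L)$. For a finite subgroup $K$, the $K$-invariant elements of $\FA(G)$ form $\FA(G/K)$.
\item\label{F5} The algebra $\FA(G)$ is the closure of $\FB(G)\cap C_c(G)$ in $\FB(G)$. Its dual is the group von Neumann algebra $\mathrm{VN}(G)$, where the translation by $\xi$ acts as evaluation at $\xi$.
\end{enumerate}

The \emph{coset ring} $\cR(G)$ is the Boolean algebra generated by the cosets of all subgroups of $G$, closed or not. We write $\cR_c(G)$ for the family of its closed members.

\begin{theorem}[\cite{Cohen}]\label{thm:cohen}
If a bounded net in $\FA(G)$ converges pointwise to a function $u$ with finitely many values, then the level sets of $u$ belong to $\cR(G)$.
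\end{theorem}

This is Cohen's idempotent theorem for the group $G_d$, which is $G$ with the discrete topology. Indeed, $u\in\FB(G_d)$, and the indicator functions of its level sets are polynomials in $u$.

\begin{theorem}[\cite{Gilbert,LRW,Schreiber}, see also \cite{FKLS}]\label{thm:lrw}
If $F\in\cR_c(G)$, then exactly one closed ideal of $\FA(G)$ has hull $F$, and this ideal has a bounded approximate identity.
\end{theorem}

\subsection{Quantum Harmonic Analysis}

We work under the standing assumptions of \cite{FG}. Thus $\Xi$ is an lca group, and $x\mapsto U_x$ is a strongly continuous, irreducible, square integrable projective unitary representation of $\Xi$ on $\cH$. We write
\[
U_xU_y=m(x,y)U_{x+y}=\beta(x,y)U_yU_x .
\]
The bicharacter $\beta$ is assumed to identify $\Xi$ with its dual group, and $P$ is a self-adjoint unitary with $PU_xP=U_{-x}$. The setting covers $\Xi=G\times\widehat G$ for every lca group $G$. The \emph{Euclidean case} is $\Xi=\R^{2n}$ with $U_z=W_z$ and $\beta=e^{-i\sigma}$.

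The shifts are $\alpha_xf=f(\cdot-x)$ and $\alpha_xA=U_xAU_x^*$. The Haar measure is normalized so that
\begin{equation}\label{eq:moyal}
\int_\Xi\tr(A\,\alpha_xB)\dd x=\tr A\,\tr B,\qquad A,B\in\cT^1 .
\end{equation}
Set $f*A=\int f(x)\alpha_xA\dd x$ and $A*B(x)=\tr(A\,\alpha_x(PBP))$. Then $\cA=L^1(\Xi)\oplus\cT^1(\cH)$ is a commutative Banach algebra with the product \eqref{eq:product} and the norm $\|(f,A)\|=\|f\|_{L^1}+\|A\|_{\cT^1}$, see \cite{FG}. We regard $L^1$ and $\cT^1$ as subspaces of $\cA$, and we write $J$ for the automorphism $J(f,A)=(f,-A)$.

The Fourier transform $\widehat f(\xi)=\int f(x)\beta(\xi,x)\dd x$ identifies $L^1$ with $\FA(\Xi)$. Let $L^1_c$ be the ideal of all $f\in L^1$ for which $\widehat f$ has compact support. We fix an approximate identity $(e_i)\subset L^1_c$ with $\|e_i\|_{L^1}\le1$.

Suppose that $\Xi$ acts isometrically and strongly continuously on a Banach space $X$. Then the Bochner integral $g*a=\int g(x)\alpha_xa\dd x$ makes $X$ a Banach $L^1$ module, and $e_i*a\to a$ for all $a\in X$. For $X=\cA$ this module action is the product of $\cA$.

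\section{Structure Theory of \texorpdfstring{$L^1\oplus\cT^1$}{L1+T1}}\label{sec:structure}

\subsection{Gelfand Theory}

Let $\mathbb H=\{\lambda U_\xi:\lambda\in\T,\ \xi\in\Xi\}$ be the Heisenberg group, with the topology of $\T\times\Xi$ and the projection $p(\lambda U_\xi)=\xi$. The multiplier $m$ is continuous because $U$ is strongly continuous, so $\mathbb H$ is a locally compact group.

\begin{definition}
We set
\[
\Sigma\coloneqq\{V\in\mathbb H: PVP=V^*\}=\{\lambda U_\xi:\lambda^2m(\xi,-\xi)=1\},
\]
and for $a=(f,A)\in\cA$ we define
\[
\widehat a(V)\coloneqq\widehat f(pV)+\tr(AV),\qquad V\in\Sigma .
\]
\end{definition}

The elements of $\Sigma$ are the analogues of Mumford's symmetric elements of a theta group \cite{Mumford}. The map $p\colon\Sigma\to\Xi$ is a double cover with fibres $\{V,-V\}$. We write $\Sigma_F=\Sigma\cap p^{-1}(F)$ for $F\subset\Xi$, and we identify functions on $\Xi$ with even functions on $\Sigma$. Operators have odd transforms, so $\widehat{Ja}(V)=\widehat a(-V)$. Every $V\in\Sigma$ admits some $B\in\cT^1$ with $\widehat B(V)=1$, for instance $V^*$ times a rank one projection.

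\begin{lemma}\label{lem:transform}
The map $a\mapsto\widehat a$ is an injective contractive homomorphism $\cA\to C_0(\Sigma)$, and $\widehat{\alpha_xa}(V)=\beta(pV,x)\widehat a(V)$. The set
\[
\cA_c\coloneqq\{a\in\cA:\supp\widehat a\text{ is compact}\}=L^1_c*\cA
\]
is a dense ideal of $\cA$.
\end{lemma}

\begin{proof}
The formula for the shifts follows from $U_x^*VU_x=\beta(pV,x)V$. Integrating it gives $\widehat{g*a}=\widehat g\,\widehat a$ for $g\in L^1$. For $A,B\in\cT^1$ we use $\beta(pV,x)U_x=VU_xV^*$ and \eqref{eq:moyal} to get
\[
\widehat{A*B}(V)=\int\tr\big(AV\,\alpha_x(V^*PBP)\big)\dd x=\tr(AV)\tr(BPV^*P)=\widehat A(V)\widehat B(V).
\]
If $\widehat a=0$, then the even and the odd part of $\widehat a$ vanish. This gives $f=0$, and it gives $A=0$ because the $U_\xi$ span a weak$^*$ dense subspace of $\mathcal L(\cH)$. The two descriptions of $\cA_c$ agree by \ref{F1}. Finally, $e_i*a\to a$ shows that $\cA_c$ is dense and that $\widehat a\in C_0(\Sigma)$.
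\end{proof}

The next result requires no grading, no norm and no density.

\begin{theorem}\label{thm:gelfand}
Let $\cB\subset\cA$ be a subalgebra with $L^1*\cB\subset\cB$. Every nonzero multiplicative linear functional $\chi$ on $\cB$ has the form $\chi(a)=\widehat a(V)$ for some $V\in\Sigma$.
\end{theorem}

\begin{proof}
Choose $b\in\cB$ with $\chi(b)=1$ and put $\chi'(g)=\chi(g*b)$ for $g\in L^1$. For $a\in\cB$ we have $\chi(g*a)=\chi(g*a*b)=\chi'(g)\chi(a)$. In particular, $\chi'$ is multiplicative on $L^1$.

Every $a=(f,A)$ satisfies the quadratic equation
\[
a*a-2f*a+d=0,\qquad d=f*f-A*A\in L^1 .
\]
For $a\in\cB$, we multiply by $b$ and apply $\chi$, obtaining
\[
\chi(a)^2-2\chi'(f)\chi(a)+\chi'(d)=0 .
\]
The choice $a=b$ shows that $\chi'\ne0$. Hence $\chi'(g)=\widehat g(V)$ for some $V\in\Sigma$. Since $2\widehat f(V)=\widehat a(V)+\widehat a(-V)$ and $\widehat d(V)=\widehat a(V)\widehat a(-V)$, the last equation reads
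\[
\big(\chi(a)-\widehat a(V)\big)\big(\chi(a)-\widehat a(-V)\big)=0,\qquad a\in\cB .
\]
A vector space is not the union of two proper subspaces, so one of the factors vanishes identically.
\end{proof}

\begin{corollary}\label{cor:spectrum}
If $\cB$ is moreover dense in $\cA$, then its Gelfand spectrum is homeomorphic to $\Sigma$. This applies in particular to $\cB=\cA$.
\end{corollary}

\begin{proof}
The transforms of functions separate the fibres of $p$, and those of operators separate $V$ from $-V$. By density, the transforms of elements of $\cB$ separate the points of $\Sigma$ and have no common zero. Such a subset of $C_0(\Sigma)$ generates the topology of $\Sigma$.
\end{proof}

\begin{example}
In the Euclidean case $\Sigma=\{\pm W_z\}$, and we recover \cite[Prop.~3.1]{BBF}. Now let $\Xi=\Z\times\T$ act on $\ell^2(\Z)$ by $U_{(k,\zeta)}\phi(y)=\zeta^y\phi(y-k)$. Then
\[
\Sigma=\{\lambda U_{(k,\zeta)}:\lambda^2\zeta^k=1\}.
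\]
Over $\{k\}\times\T$ this consists of two circles if $k$ is even, and of one circle if $k$ is odd. Hence the cover is nontrivial.
\end{example}

\subsection{Local Structure}

We call an open set $O\subset\Sigma$ a \emph{sheet} if $O\cap(-O)=\emptyset$. Then $p$ maps $O$ homeomorphically onto an open subset of $\Xi$. We write $a_V$ for the germ of $\widehat a$ at $V$, and $M_V=\{a_V:a\in M\}$ for $M\subset\cA$.

\begin{lemma}\label{lem:local}
Let $O\subset\Sigma$ be a sheet and let $V\in O$.
\begin{enumerate}[(1)]
\item There is $c\in\cA_c$ with $\supp\widehat c\subset O$ and $\widehat c=1$ near $V$.
\item If $a=(f,A)$ and $\supp\widehat a\subset O$, then $\widehat a=2\widehat f$ on $O$.
\end{enumerate}
Consequently, $\cA_V=(L^1)_V$.
\end{lemma}

\begin{proof}
Choose $B_0\in\cT^1$ with $\widehat{B_0}(V)=1$. Since $B_0*B_0\in L^1$, \ref{F2} provides $h\in L^1$ with $\widehat h=(\widehat{B_0*B_0})^{-1/2}$ near $V$, where we take the principal branch. The operator $B=h*B_0$ satisfies $\widehat B^{\,2}=1$ near $V$ and $\widehat B(V)=1$. By continuity, $\widehat B=1$ on a sheet $O'\subset O$ containing $V$, and so $\widehat B=-1$ on $-O'$. Take $g\in L^1_c$ such that $\widehat g$ equals $1$ near $pV$ and is supported in $p(O')$. Then $c=\frac12(g,g*B)$ has the transform $\widehat g\,(1+\widehat B)/2$, which proves (1).

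Part (2) follows from $2\widehat f=\widehat a+\widehat{Ja}$. Applying (2) to $c*a$ shows that every germ $a_V$ is the germ of an element of $L^1$.
\end{proof}

\begin{lemma}\label{lem:membership}
Let $I$ be a closed ideal of $\cA$ and let $a\in\cA$. If $a_V\in I_V$ for all $V\in\Sigma$, then $a\in I$. The same holds for closed ideals of $L^1$.
\end{lemma}

\begin{proof}
Fix $i$ and let $K\subset\Sigma$ be the support of $\widehat{e_i}$. By Lemma~\ref{lem:local} and compactness, there are $b_1,\dots,b_r\in I$ and $c_1,\dots,c_r\in\cA_c$ such that $\widehat a=\widehat{b_k}$ on $\supp\widehat{c_k}$ and the sets $\{\widehat{c_k}=1\}$ cover $K$. Let $c_k'\in\cA_c$ have the transform $\widehat{c_k}\prod_{l<k}(1-\widehat{c_l})$. These transforms sum to $1$ on $K$. Hence $e_i*a=\sum_ke_i*c_k'*b_k\in I$, and in the limit $a\in I$. For $L^1$ one uses \ref{F1} in place of Lemma~\ref{lem:local}.
\end{proof}

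For a closed set $E\subset\Sigma$, let $I(E)$ be the ideal of all $a$ with $\widehat a|_E=0$. Let $I_c(E)$ be the ideal of all $a\in\cA_c$ with $\supp\widehat a\cap E=\emptyset$. Both have hull $E$ by Lemma~\ref{lem:local}. If $I$ is a closed ideal and $V\notin Z(I)$, then $I_V$ contains an invertible germ by Lemma~\ref{lem:local} and \ref{F2}. Thus Lemma~\ref{lem:membership} gives
\begin{equation}\label{eq:sandwich}
\overline{I_c(E)}\subset I\subset I(E)\qquad\text{whenever }Z(I)=E .
\end{equation}
For closed $F\subset\Xi$, we denote the corresponding ideals of $L^1$ by $N(F)$ and $N_c(F)$.

\subsection{Closed Ideals}

\begin{definition}
A family $(\mathfrak n_V)_{V\in\Sigma}$ of sets $\mathfrak n_V\subset\cA_V$ is \emph{coherent} if every point of $\Sigma$ lies in a sheet $O$ for which there is a closed ideal $N$ of $L^1$ with $\mathfrak n_V=N_V$ for all $V\in O$.
\end{definition}

Note that coherence does not relate $\mathfrak n_V$ to $\mathfrak n_{-V}$.

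\begin{theorem}\label{thm:classification}
The map $I\mapsto(I_V)_{V\in\Sigma}$ is an order isomorphism from the closed ideals of $\cA$ onto the coherent families. Its inverse sends $(\mathfrak n_V)$ to
\begin{equation}\label{eq:inverse}
\{a\in\cA: a_V\in\mathfrak n_V\text{ for all }V\in\Sigma\}.
\end{equation}
\end{theorem}

\begin{proof}
Let $I$ be a closed ideal. Given a point of $\Sigma$, choose a sheet $O'$ around it. Choose also $c\in\cA_c$ such that $\widehat c$ is supported in $O'$ and equals $1$ on an open neighbourhood $O\subset O'$ of the point. Then
\[
N=\{g\in L^1:g*c\in I\}
\]
is a closed ideal of $L^1$, and $N_V\subset I_V$ for $V\in O$. Conversely, let $a\in I$ and $V\in O$. Take $c'\in\cA_c$ such that $\widehat{c'}$ is supported in $O$ and equals $1$ near $V$. Write $c'*a=(f,A)$. Lemma~\ref{lem:local}(2) shows that $2\widehat f=\widehat{c'}\,\widehat a$ on $O'$, so $2f*c=c'*a\in I$. Hence $2f\in N$ and $a_V=(2f)_V\in N_V$. The family $(I_V)$ is therefore coherent. By Lemma~\ref{lem:membership}, formula \eqref{eq:inverse} recovers $I$ from it.

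Now let $(\mathfrak n_V)$ be coherent and let $I$ be the set \eqref{eq:inverse}. It is an ideal because $\cA_V=(L^1)_V$. Fix $V$, take $O$ and $N$ as in the definition, and take $c$ as in Lemma~\ref{lem:local}(1). For $g\in N$ we have $g*c\in I$ and $(g*c)_V=g_V$. This shows that $I_V=\mathfrak n_V$.

To see that $I$ is closed, let $\tau a$ be twice the function component of $c*a$. The map $\tau\colon\cA\to L^1$ is bounded. Moreover, $\widehat{\tau a}=\widehat c\,\widehat a$ on $O$, and $\widehat{\tau a}$ is supported in a compact subset of $p(O)$. For $a\in I$, Lemma~\ref{lem:membership} therefore gives $\tau a\in N$. By continuity the same holds for $a\in\overline I$, and then $a_V=(\tau a)_V\in\mathfrak n_V$. As $V$ was arbitrary, $\overline I=I$. Both maps clearly preserve inclusions.
\end{proof}

\begin{corollary}\label{cor:pairs}
If the cover $\Sigma\to\Xi$ is trivial, then the closed ideals of $\cA$ are in bijection with the pairs $(N_+,N_-)$ of closed ideals of $L^1$. The graded ideals correspond to $N_+=N_-$. In the Euclidean case, the ideal belonging to $(N_+,N_-)$ is
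\[
I_{N_+,N_-}\coloneqq\{(f,A)\in\cA:\varphi*f\pm\Phi*A\in N_\pm\text{ for both signs}\},
\]
and its hull is $\{W_z:z\in Z(N_+)\}\cup\{-W_z:z\in Z(N_-)\}$.
\end{corollary}

\begin{proof}
The preceding proof also works for $L^1$ and $\Xi$, with $\tau a=c*a$. It identifies the closed ideals of $L^1$ with the coherent families on $\Xi$. If $\Sigma$ consists of two copies of $\Xi$, then a coherent family on $\Sigma$ is a pair of such families. An ideal is graded exactly when it is invariant under $J$, and $J$ interchanges the two copies.

In the Euclidean case, $\widehat\varphi(z)=\tr(\Phi W_z)=e^{-|z|^2/4}$. For $a=(f,A)$, the Fourier transform of $\varphi*f\pm\Phi*A$ is therefore $e^{-|z|^2/4}\,\widehat a(\pm W_z)$. The Gaussian factor has an invertible germ at every point by \ref{F2}. Hence Lemma~\ref{lem:membership} turns \eqref{eq:inverse} into the stated formula. The hull is read off from the germs.
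\end{proof}

\section{Quantum Segal Algebras}\label{sec:qsa}

The definition from \cite{BBF} makes sense over any phase space.

\begin{definition}
A \emph{quantum Segal algebra} is a dense, shift-invariant subalgebra $QS\subset\cA$ with a norm $\|\cdot\|_{QS}$ such that
\begin{enumerate}[(1)]
\item $(QS,\|\cdot\|_{QS})$ is a Banach algebra;
\item for $a\in QS$, the map $x\mapsto\alpha_xa$ is continuous into $QS$, and $\|\alpha_xa\|_{QS}=\|a\|_{QS}$.
\end{enumerate}
\end{definition}

As observed in \cite{BBF}, a subalgebra of $\cA$ that is a Banach algebra in some norm embeds continuously into $\cA$. Indeed, the multiplicative functionals $a\mapsto\widehat a(V)$ are continuous on it and separate points, so the closed graph theorem applies. It follows that the Bochner integrals $g*a$ formed in $QS$ and in $\cA$ coincide. Thus $QS$ is a Banach $L^1$ module, and $e_i*a\to a$ in $QS$ for $a\in QS$.

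Although $QS$ need not be an ideal, it always contains a dense one. This is the step that replaces the grading hypothesis.

\begin{theorem}\label{thm:minimal}
Every dense linear subspace $M\subset\cA$ with $L^1*M\subset M$ contains $\cA_c$.
\end{theorem}

\begin{proof}
Consider the ideal $N=\{g\in L^1:g*\cA\subset M\}$ of $L^1$. It suffices to show that its hull is empty. Then $L^1_c\subset N$ by \ref{F3}, and $\cA_c=L^1_c*\cA\subset M$.

Fix $V\in\Sigma$. The map $a\mapsto(\widehat a(V),\widehat a(-V))$ sends $\cA$ onto $\mathbb C^2$, and by density it also sends $M$ onto $\mathbb C^2$. Choose $a,b\in M$ with the images $(1,0)$ and $(0,1)$. For $c,d\in\cA$ put
\[
[c,d]=c*Jd-Jc*d .
\]
This element changes sign under $J$, so it lies in $\cT^1$. Expanding the brackets gives Cramer's rule
\[
[a,b]*c=[c,b]*a+[a,c]*b,\qquad c\in\cA .
\]
Take $B\in\cT^1$ with $\widehat B(V)=1$ and let $g=B*[a,b]\in L^1$. Then $\widehat g(V)=1$ and
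\[
g*c=(B*[c,b])*a+(B*[a,c])*b .
\]
Both coefficients are convolutions of two operators, so they belong to $L^1$. Hence $g*c\in M$ for all $c$. Thus $g\in N$ and $pV\notin Z(N)$.
\end{proof}

With this result available, the classical argument of \cite{Reiter,Burnham} can be carried out.

\begin{theorem}[Ideal theorem]\label{thm:ideal}
Let $QS$ be a quantum Segal algebra. Then $I\mapsto I\cap QS$ is a bijection from the closed ideals of $\cA$ onto the closed ideals of $QS$. Its inverse takes the closure in $\cA$, and it preserves hulls. The same two maps are mutually inverse bijections between the closed shift-invariant subspaces.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:minimal} we have $\cA_c\subset QS$. The closed graph theorem then shows that
\begin{equation}\label{eq:smoothing}
a\mapsto e_i*a\quad\text{is bounded from }\cA\text{ to }QS\text{ for each }i .
\end{equation}
Let $I$ be a closed ideal or a closed shift-invariant subspace of $\cA$. Then $I\cap QS$ is a subspace of $QS$ of the same type. For $a\in I$, the elements $e_i*a$ lie in $I\cap QS$ and converge to $a$. Thus $\overline{I\cap QS}=I$, and the two sets have the same common zeros.

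Conversely, let $M$ be a closed ideal or a closed shift-invariant subspace of $QS$. Its closure $\overline M$ in $\cA$ is of the same type, because $QS$ is dense. In both cases $e_i*M\subset M$: in the first because $e_i\in QS$, and in the second by the Bochner integral. Let $a\in\overline M\cap QS$, and choose $a_k\in M$ converging to $a$ in $\cA$. By \eqref{eq:smoothing}, $e_i*a_k\to e_i*a$ in $QS$, so $e_i*a\in M$. Since $e_i*a\to a$ in $QS$, we obtain $a\in M$. Hence $\overline M\cap QS=M$.
\end{proof}

\begin{corollary}
Let $QS$ be a quantum Segal algebra.
\begin{enumerate}[(1)]
\item The Gelfand spectrum of $QS$ is $\Sigma$, and its closed ideals are in bijection with the coherent families on $\Sigma$.
\item In the Euclidean case, the closed ideals of $QS$ are parametrized bijectively by \eqref{eq:pairs}. A closed set $\{W_z:z\in E_+\}\cup\{-W_z:z\in E_-\}$ is the hull of only one closed ideal if and only if $E_+$ and $E_-$ are sets of spectral synthesis for $L^1(\R^{2n})$.
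\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:ideal} with Corollary~\ref{cor:spectrum}, Theorem~\ref{thm:classification} and Corollary~\ref{cor:pairs}.
\end{proof}

By Malliavin's theorem \cite[Sec.~7.6]{Rudin}, spectral synthesis therefore fails in every quantum Segal algebra over $\R^{2n}$.

\begin{corollary}
The intersection of all quantum Segal algebras is $\cA_c$.
\end{corollary}

\begin{proof}
One inclusion is Theorem~\ref{thm:minimal}. For the other we use Reiter's construction \cite{Reiter}, as in \cite{BBF}. Let $a\notin\cA_c$. The set $\{\widehat a\neq0\}$ is $\sigma$-compact, so it lies over an open $\sigma$-compact subgroup of $\Xi$, and it is not relatively compact. It therefore contains a sequence $(V_k)$ with only finitely many terms in each compact set. The elements $b\in\cA$ for which the norm
\[
\|b\|+\sum_k|\widehat b(V_k)|/|\widehat a(V_k)|
\]
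is finite form a Banach algebra containing $\cA_c$. The shifts are isometric and strongly continuous on it by Lemma~\ref{lem:transform}. This quantum Segal algebra does not contain $a$.
\end{proof}

We now turn to the converse of the ideal theorem. The last part of its proof follows \cite[Prop.~4.4]{BBF}.

\begin{theorem}\label{thm:converse}
Let $\cB\subset\cA$ be a dense subalgebra which is a Banach algebra in some norm, and assume that $L^1*\cB\subset\cB$. Then the following are equivalent:
\begin{enumerate}[(1)]
\item $\cB$ is a quantum Segal algebra for an equivalent norm.
\item Every closed ideal of $\cB$ has the form $I\cap\cB$ for a closed ideal $I$ of $\cA$.
\item $\cA_c$ is dense in $\cB$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\cA_c\subset\cB$ by Theorem~\ref{thm:minimal}, and (1) implies (2) by Theorem~\ref{thm:ideal}. If (2) holds, then the closure of $\cA_c$ in $\cB$ equals $I\cap\cB$ for a closed ideal $I\supset\cA_c$. This forces $I=\cA$, which gives (3).

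Assume (3). The closed graph theorem and uniform boundedness give a constant $\kappa$ with $\|g*b\|_\cB\le\kappa\|g\|_{L^1}\|b\|_\cB$. Let $b\in\cA_c$ and write $b=g*b$ with $g\in L^1_c$. Then $\alpha_xb=(\alpha_xg)*b$ is continuous in $x$ with values in $\cB$. It is also the limit of $(\alpha_xe_i)*b$ in $\cB$, so $\|\alpha_xb\|_\cB\le\kappa\|b\|_\cB$. By (3) and the continuous embedding into $\cA$, the shifts preserve $\cB$ and are bounded and strongly continuous on it. The equivalent norm $\sup_x\|\alpha_xb\|_\cB$ is shift-invariant. It is submultiplicative because $\alpha_x(a*b)=(\alpha_xa)*b$.
\end{proof}

\begin{example}
In the Euclidean case, the ideal theorem fails if either condition on the shifts is dropped.
\begin{enumerate}[(1)]
\item On the Banach algebra $(L^1\cap L^\infty)\oplus\cT^1$, with the norm $\|f\|_{L^1}+\|f\|_{L^\infty}+2\|A\|_{\cT^1}$, the shifts are isometric but not strongly continuous. The closure of $\cA_c$ lies in $(L^1\cap C_0)\oplus\cT^1$, so Theorem~\ref{thm:converse}(2) fails.
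\item Let $\cB$ consist of those $a\in\cA$ for which $\widehat a$ is $C^1$ and $\nabla\widehat a$ vanishes at infinity, with the norm $\|a\|+\|\nabla\widehat a\|_\infty$. This is a Banach algebra on which the shifts are strongly continuous. It is dense in $\cA$, as it contains all pairs of a Schwartz function and an operator with Schwartz kernel. The conditions $\widehat a(V)=0$ and $\nabla\widehat a(V)=0$ define a closed ideal $M$ of $\cB$ with hull $\{V\}$. Points are sets of synthesis for $L^1$, so by Corollary~\ref{cor:pairs} any closed ideal of $\cA$ containing $M$ contains $I(\{V\})$. Since $I(\{V\})\cap\cB\not\subset M$, the ideal $M$ is not of the form $I\cap\cB$.
\end{enumerate}
\end{example}

\section{Ideals with Bounded Approximate Identities}\label{sec:bai}

\subsection{Isotropic Cosets}

A subgroup $L\subset\Xi$ is \emph{isotropic} if $\beta(L,L)=\{1\}$, that is, if the operators $U_l$ with $l\in L$ commute. The closure of an isotropic subgroup is isotropic. By an \emph{isotropic coset} we mean a coset $C=\xi+L$ of a closed isotropic subgroup.

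Given such a coset, fix $V_0\in\Sigma_C$. An element $W$ of the abelian group $p^{-1}(L)\subset\mathbb H$ satisfies $V_0W\in\Sigma$ if and only if $PWP=V_0W^*V_0^*$. Both sides of this equation are continuous homomorphisms in $W$. Hence
\[
S\coloneqq V_0^*\Sigma_C
\]
is a closed abelian subgroup of $\mathbb H$, and $S/\{\pm\mathrm{Id}\}\cong L$. We define
\[
\cR_c(\Sigma_C)\coloneqq\{V_0X:X\in\cR_c(S)\}.
\]
This family does not depend on the choice of $V_0$.

We will use twice that
\begin{equation}\label{eq:factor}
\text{every }g\in L^1_c\text{ is a finite sum }\sum\nolimits_kB_k*B_k'\text{ with }B_k,B_k'\in\cT^1 .
\end{equation}
This follows from \ref{F3}, because such sums form an ideal of $L^1$ with empty hull.

\begin{lemma}\label{lem:restriction}
The formula $\rho(a)(W)=\widehat a(V_0W)$ defines a bounded homomorphism $\rho$ of $\cA$ onto $\FA(S)$, with kernel $I(\Sigma_C)$.
\end{lemma}

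\begin{proof}
Split $\FA(S)$ into the functions that are even and those that are odd under $W\mapsto-W$. By \ref{F4}, $\rho$ maps $L^1$ boundedly onto the even ones.

For $B\in\cT^1$, the function $\rho(B)(W)=\tr(BV_0W)$ is odd. It is a sum of matrix coefficients of the unitary representation $W\mapsto W$ of $S$, so it lies in $\FB(S)$ with norm at most $\|B\|_{\cT^1}$. The functions $\rho(e_i*B)$ have compact support, and \ref{F5} gives $\rho(B)\in\FA(S)$.

Let $\rho_1\colon\cT^1\to\FA(S)$ be the restriction of $\rho$. The map
\[
\mathrm{VN}(S)\to\mathcal L(\cH),\qquad T\mapsto V_0^*\rho_1^*(T),
\]
is weak$^*$ continuous and sends the translation by $W$ to $W$. It is therefore a $*$-homomorphism, and so it has closed range. By the closed range theorem, $\rho_1$ has closed range as well.

It remains to show that this range contains every odd $v\in\FA(S)$ with compact support, since these are dense among the odd functions. Choose $g\in L^1_c$ with $\rho(g)=1$ on $\supp v$, and decompose $g$ as in \eqref{eq:factor}. Each product $\rho(B_k')v$ is even, so it equals $\rho(g_k)$ for some $g_k\in L^1$. Then $v=\rho(g)v=\rho\big(\sum_kg_k*B_k\big)$.
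\end{proof}

The next lemma shows why only isotropic cosets can occur. Its proof adapts the standard argument that a matrix coefficient with positive mean square produces a finite dimensional subrepresentation.

\begin{lemma}\label{lem:cover}
Let $D\in\cR(\Xi)$, and let $\omega$ be a bounded linear functional on $\mathcal L(\cH)$ with $|\omega(U_\xi)|\ge\delta>0$ for all $\xi\in D$. Then $D$ is covered by finitely many isotropic cosets.
\end{lemma}

\begin{proof}
The set $D$ is a finite union of sets $(\xi+L)\setminus(C_1\cup\dots\cup C_r)$, where the $C_k\subset\xi+L$ are cosets of subgroups $L_k\subset L$. We may assume that all $L_k$ have infinite index in $L$. To achieve this, split $\xi+L$ into cosets of the intersection of those $L_k$ that have finite index. It suffices to show that each resulting $L$ has an isotropic subgroup of finite index.

Let $\mathsf M$ be an invariant mean on the discrete abelian group $L$. Cosets of subgroups of infinite index have mean zero, so
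\[
\mathsf M_l\,|\omega(U_\xi U_l)|^2\ge\delta^2 .
\]
Write $\omega(U_\xi X)=\langle\theta(X)v,w\rangle$, where $\theta$ is a unital $*$-representation of $\mathcal L(\cH)$ on a Hilbert space $\mathcal K$. Define a positive operator $T$ on $\mathcal K$ by
\[
\langle Ty,y'\rangle=\mathsf M_l\,\langle y,\theta(U_l)v\rangle\langle\theta(U_l)v,y'\rangle .
\]
Bessel's inequality, applied to finite orthonormal families, gives $\tr T\le\|v\|^2$. Moreover $\langle Tw,w\rangle\ge\delta^2$, and the invariance of $\mathsf M$ shows that $T$ commutes with every $\theta(U_l)$. An eigenspace $\mathcal K_0$ of $T$ for a positive eigenvalue is therefore finite dimensional and invariant under these unitaries.

Their restrictions $u_l$ to $\mathcal K_0$ satisfy $u_{l'}u_lu_{l'}^*=\beta(l',l)u_l$. Thus $u_l$ is a joint eigenvector of the conjugations, with the character $\beta(\cdot,l)|_L$. Eigenvectors with distinct characters are linearly independent, so at most $(\dim\mathcal K_0)^2$ characters occur. The kernel of the homomorphism $l\mapsto\beta(\cdot,l)|_L$ is the required subgroup.
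\end{proof}

\subsection{The Characterization}

\begin{definition}
A set $E\subset\Sigma$ is \emph{admissible} if
\[
E=\Sigma_F\cup E_1\cup\dots\cup E_r,
\]
where $F\in\cR_c(\Xi)$ and $E_k\in\cR_c(\Sigma_{C_k})$ for some isotropic cosets $C_1,\dots,C_r$.
\end{definition}

\begin{theorem}\label{thm:bai}
A closed ideal $I$ of $\cA$ has a bounded approximate identity if and only if its hull $E$ is admissible. In this case $I=I(E)$.
\end{theorem}

\begin{proof}
Suppose that $a_\nu=(f_\nu,B_\nu)$ is a bounded approximate identity of $I$. Then $\widehat{a_\nu}$ converges pointwise to the indicator function of $\Sigma\setminus E$. Taking even parts, we see that $\widehat{f_\nu}$ converges to $0$, $\frac12$ or $1$, according to whether the fibre has two, one or no points in $E$. Let $F$ and $D$ be the subsets of $\Xi$ where the limit is $0$ and $\frac12$, respectively. Both lie in $\cR(\Xi)$ by Theorem~\ref{thm:cohen}. The set $F$ is closed, being the complement of $p(\Sigma\setminus E)$.

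Let $\omega$ be a weak$^*$ cluster point of the bounded net of functionals $X\mapsto\tr(B_\nu X)$ on $\mathcal L(\cH)$. Taking odd parts gives $|\omega(U_\xi)|=\frac12$ for $\xi\in D$. By Lemma~\ref{lem:cover}, $D$ is covered by isotropic cosets $C_1,\dots,C_r$, and so
\[
E=\Sigma_F\cup\bigcup_k(E\cap\Sigma_{C_k}).
\]
Let $\rho$ be the homomorphism of Lemma~\ref{lem:restriction} for $C_k$. Theorem~\ref{thm:cohen}, applied to the bounded net $\rho(a_\nu)$, shows that $E\cap\Sigma_{C_k}\in\cR_c(\Sigma_{C_k})$. Thus $E$ is admissible.

For the converse, call a closed set $E\subset\Sigma$ \emph{good} if $I(E)=\overline{I_c(E)}$ and this ideal has a bounded approximate identity. By \eqref{eq:sandwich}, the theorem follows once we know that admissible sets are good. We show this in three steps.

\emph{Step 1: $\Sigma_F$ is good for $F\in\cR_c(\Xi)$.} Let $(f,A)\in I(\Sigma_F)$. Then $\widehat f$ and $\widehat A$ both vanish on $\Sigma_F$, so $f\in N(F)$. Decomposing $e_i$ as in \eqref{eq:factor} gives
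\[
e_i*A=\sum_k(B_k'*A)*B_k,\qquad B_k'*A\in N(F).
\]
Hence $I(\Sigma_F)$ is the closed span of $N(F)*\cA$. By Theorem~\ref{thm:lrw}, $N(F)$ is the closure of $N_c(F)$ and has a bounded approximate identity. Both properties pass to $I(\Sigma_F)$.

\emph{Step 2: every $E\in\cR_c(\Sigma_C)$ is good when $C$ is an isotropic coset.} By Step~1 and \eqref{eq:sandwich}, every closed ideal with hull $E$ contains $\overline{I_c(\Sigma_C)}=I(\Sigma_C)=\ker\rho$. By Lemma~\ref{lem:restriction}, these ideals correspond to the closed ideals of $\FA(S)$ with hull $V_0^*E$. Theorem~\ref{thm:lrw} now shows that $I(E)=\overline{I_c(E)}$, and that $I(E)/\ker\rho$ has a bounded approximate identity.

Lift this approximate identity to a bounded net $(b_\nu)$ in $I(E)$. Let $(u_\mu)$ be a bounded approximate identity of $\ker\rho$, which exists by Step~1. The elements $q_{\nu\mu}=b_\nu+u_\mu-b_\nu*u_\mu$ of $I(E)$ are uniformly bounded. For $a\in I(E)$ they satisfy
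\[
\limsup_\mu\|a-q_{\nu\mu}*a\|\le\big(1+\sup_\mu\|u_\mu\|\big)\operatorname{dist}(a-b_\nu*a,\ker\rho).
\]
The right-hand side tends to zero along $\nu$. Thus $I(E)$ has a bounded approximate identity.

\emph{Step 3: the union of two good sets $E$ and $E'$ is good.} Let $(u_\mu)$ and $(u_\nu')$ be bounded approximate identities of $I(E)$ and $I(E')$. Their products form one for $I(E)\cap I(E')=I(E\cup E')$. These products lie in the closure of $I_c(E)*I_c(E')\subset I_c(E\cup E')$. Hence $I(E\cup E')=\overline{I_c(E\cup E')}$.
\end{proof}

\begin{corollary}
A closed ideal $M$ of a quantum Segal algebra $QS$ has an approximate identity that is bounded in the norm of $\cA$ if and only if $Z(M)$ is admissible.
\end{corollary}

\begin{proof}
By density, such an approximate identity is a bounded approximate identity of $\overline M$. Conversely, let $(a_\nu)$ be a bounded approximate identity of $\overline M$. The elements $e_i*a_\nu$ are bounded in $\cA$, and they lie in $\overline M\cap QS=M$. For $b\in M$ we have $\lim_i\lim_\nu e_i*a_\nu*b=b$ in $QS$, by \eqref{eq:smoothing}. Since $Z(M)=Z(\overline M)$, the claim follows from Theorem~\ref{thm:bai}.
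\end{proof}

\subsection{The Euclidean Case}

A subgroup $L\subset\R^{2n}$ is isotropic exactly when $\sigma(L,L)\subset2\pi\Z$.

\begin{corollary}\label{cor:euclid}
Let $N_\pm$ be closed ideals of $L^1(\R^{2n})$ with hulls $E_\pm$. Then $I_{N_+,N_-}$ has a bounded approximate identity if and only if both of the following hold:
\begin{enumerate}[(1)]
\item $E_+$ and $E_-$ belong to $\cR_c(\R^{2n})$.
\item The symmetric difference $E_+\triangle E_-$ is covered by finitely many isotropic cosets.
\end{enumerate}
\end{corollary}

\begin{proof}
If $L$ is a closed subgroup of $\R^{2n}$, then $2L$ is closed and has finite index in $L$. In (2) and in the definition of admissibility, we may therefore restrict to cosets $C=z+L$ with $\sigma(L,L)\subset4\pi\Z$. For these, $l\mapsto W_l$ is a homomorphism on $L$, and
\[
W_z^*W_{z+l}=W_{z/2}^*W_lW_{z/2}.
\]
Hence $(l,\pm1)\mapsto\pm W_z^*W_{z+l}$ is an isomorphism from $L\times\Z_2$ onto $S$. It follows that a subset of $\Sigma_C$ lies in $\cR_c(\Sigma_C)$ if and only if its parts in the two copies of $\R^{2n}$ both lie in $\cR_c(\R^{2n})$.

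An admissible hull thus satisfies (1) and (2). Conversely, let (1) hold, and let $C_1,\dots,C_r$ be cosets of the above type that cover $E_+\triangle E_-$. Then the hull $E$ is the union of $\Sigma_{E_+\cap E_-}$ and the sets $E\cap\Sigma_{C_k}$, so it is admissible.
\end{proof}

\begin{example}
For a closed subgroup $\Lambda\subset\R^{2n}$, consider
\[
I_\Lambda=\{(f,A):\widehat f(z)+\tr(AW_z)=0\text{ for all }z\in\Lambda\}.
\]
Here $E_+=\Lambda$ and $E_-=\emptyset$. If finitely many cosets cover $\Lambda$, then one of the underlying subgroups meets $\Lambda$ in a subgroup of finite index, as an invariant mean on $\Lambda$ shows. By Corollary~\ref{cor:euclid}, $I_\Lambda$ has a bounded approximate identity if and only if $\Lambda$ has an isotropic subgroup of finite index.

For a linear subspace $\Lambda$, this means that $\sigma$ vanishes on $\Lambda$. For a lattice, it means that $\sigma(\Lambda,\Lambda)\subset\pi\mathbb Q$. In particular, for $n=1$ and $\Lambda=s\Z\times t\Z$ the condition is $st/\pi\in\mathbb Q$. By Theorem~\ref{thm:lrw}, the corresponding ideal of $L^1(\R^{2n}\times\Z_2)$ has a bounded approximate identity for every $\Lambda$.
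\end{example}

\begin{thebibliography}{99}

\bibitem{BBF} E.~Berge, S.~M.~Berge, and R.~Fulsche. A quantum harmonic analysis approach to Segal algebras. arXiv:2301.09384, 2023. Numbered references are to the arXiv version.

\bibitem{Burnham} J.~T.~Burnham. Closed ideals in subalgebras of Banach algebras. I. \emph{Proc. Amer. Math. Soc.}, 32:551--555, 1972.

\bibitem{Cohen} P.~J.~Cohen. On a conjecture of Littlewood and idempotent measures. \emph{Amer. J. Math.}, 82:191--212, 1960.

\bibitem{DFO} V.~Dewage, R.~Fulsche, and G.~\'Olafsson. The function-operator convolution algebra over the Bergman space of the ball and its Gelfand theory. arXiv:2512.24746.

\bibitem{Eymard} P.~Eymard. L'alg\`ebre de Fourier d'un groupe localement compact. \emph{Bull. Soc. Math. France}, 92:181--236, 1964.

\bibitem{FKLS} B.~Forrest, E.~Kaniuth, A.~T.~Lau, and N.~Spronk. Ideals with bounded approximate identities in Fourier algebras. \emph{J. Funct. Anal.}, 203:286--304, 2003.

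\bibitem{FG} R.~Fulsche and N.~Galke. Quantum harmonic analysis on locally compact abelian groups. arXiv:2308.02078.

\bibitem{FR} R.~Fulsche and M.~A.~Rodriguez Rodriguez. Commutative $G$-invariant Toeplitz C$^*$ algebras on the Fock space and their Gelfand theory through quantum harmonic analysis. arXiv:2307.15632.

\bibitem{Gilbert} J.~E.~Gilbert. On projections of $L^\infty(G)$ onto translation-invariant subspaces. \emph{Proc. London Math. Soc. (3)}, 19:69--88, 1969.

\bibitem{LRW} T.-S.~Liu, A.~van Rooij, and J.-K.~Wang. Projections and approximate identities for ideals in group algebras. \emph{Trans. Amer. Math. Soc.}, 175:469--482, 1973.

\bibitem{MV} M.~Mishra and M.~K.~Vemuri. The Weyl transform of a compactly supported distribution. arXiv:2409.16835.

\bibitem{Mumford} D.~Mumford. On the equations defining abelian varieties. I. \emph{Invent. Math.}, 1:287--354, 1966.

\bibitem{Reiter} H.~Reiter. \emph{$L^1$-Algebras and Segal Algebras}. Lecture Notes in Mathematics 231. Springer, 1971.

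\bibitem{RS} H.~Reiter and J.~D.~Stegeman. \emph{Classical Harmonic Analysis and Locally Compact Groups}. Oxford University Press, second edition, 2000.

\bibitem{Rudin} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.

\bibitem{Schreiber} B.~M.~Schreiber. On the coset ring and strong Ditkin sets. \emph{Pacific J. Math.}, 32:805--812, 1970.

\bibitem{Werner} R.~Werner. Quantum harmonic analysis on phase space. \emph{J. Math. Phys.}, 25:1404--1411, 1984.

\end{thebibliography}

\end{document}
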